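\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pn}{\mathbb{P}^2}
\newcommand{\Rn}{\mathbb{R}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\aff}{\overline{a_3^s}}
\newcommand{\pro}{\overline{p_3^s}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title[Triangles in simple arrangements of pseudo-lines]{The maximum number of triangles in a simple arrangement of $n$ pseudo-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A \emph{pseudo-line} is the image of a line under a homeomorphism of the real projective plane $\Pn$, or of $\Rn$. In this paper an \emph{arrangement} is always simple: any two of its pseudo-lines cross exactly once, and no three have a common point. It cuts the plane into \emph{faces} and each pseudo-line into \emph{segments}. As in \cite{BBL}, $\pro(n)$ is the largest number of triangular faces of an arrangement of $n$ pseudo-lines in $\Pn$, and $\aff(n)$ is the largest number of bounded triangular faces in $\Rn$.

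The problem of computing these numbers goes back to Gr\"unbaum \cite{Gru}. Bartholdi, Blanc and Loisel \cite{BBL} proved that $\aff(n)\leq n(n-7/3)/3$ for even $n$, and gave three new sequences of the form $m\cdot 2^t+1$ on which $\aff(n)=\lfloor n(n-2)/3\rfloor$. The best upper bounds are those of Blanc \cite[Theorems 1 and 2]{Bla}:
\begin{equation}\label{eq:aff}
\aff(n)\leq\begin{cases}\lfloor n(n-2)/3\rfloor& n \text{ odd},\\ \lfloor n(n-5/2)/3\rfloor& n\text{ even},\end{cases}
\end{equation}
and, for $n\geq 4$,
\begin{equation}\label{eq:pro}
\pro(n)\leq\begin{cases}\lfloor n(n-2)/3\rfloor& n \text{ odd},\\ n(n-1)/3& n\equiv 0,4\pmod 6,\\ (n(n-1)-5)/3& n\equiv 2\pmod 6.\end{cases}
\end{equation}
Blanc conjectured that both bounds are attained for all $n\geq 21$. He attributes the projective case $n\equiv 0,4\pmod 6$ to an earlier conjecture of Roudneff.

The cases of equality recorded in \cite{Bla,PU} come from finitely many examples and from the doubling method of Harborth \cite{Har} and Roudneff \cite{Rou}, so they form a set of density zero. The examples were mostly found by computer \cite{BRS,BBL,Bla}; the recent search of Parpalak and Utkin \cite{PU} reaches $93$ pseudo-lines. For general $n$, the construction of F\"uredi and Pal\'asti \cite{FP} gives about $n(n-3)/3$ triangles, which misses the bounds by a term linear in $n$.

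We solve the affine problem for every $n$.

\begin{theorem}\label{thm:aff}
Equality holds in \eqref{eq:aff} for every $n\geq 3$ other than $11$ and $12$.
\end{theorem}

The two exceptions are genuine: $\aff(11)=32$ and $\aff(12)=37$ \cite[Theorem 3]{Bla}. In the projective plane we obtain the exact value in five of the six residue classes, which proves Roudneff's conjecture.

\begin{theorem}\label{thm:pro}
Let $n\geq 4$ and $n\neq 11,12$. If $n\not\equiv 2\pmod 6$, equality holds in \eqref{eq:pro}. If $n\equiv 2\pmod 6$, then $\pro(n)$ is $(n(n-1)-8)/3$ or $(n(n-1)-5)/3$.
\end{theorem}

Here $\pro(11)=32$ and $\pro(12)=40$. In the last class the smaller value occurs for $n=8,14,20$, and the larger one for $n=6\cdot2^t+2$ with $t\geq 2$ \cite{Bla}. We prove that the larger value occurs on half of this class, in the sense of density.

\begin{theorem}\label{thm:pent}
Let $n$ be even. If the largest odd divisor of $n-2$ is congruent to $9$ modulo $12$ and is at least $33$, then $\pro(n)=(n(n-1)-5)/3$.
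\end{theorem}

Our results thus fall short of Blanc's full conjecture by at most one triangle, in the projective case only, for the remaining $n\equiv2\pmod 6$. They say nothing about straight lines, for which we refer to \cite{FR,BBL,PU2}.

The classical doubling, recalled in Proposition \ref{prp:strip}, produces only numbers $n\equiv 2\pmod 4$ from even ones. To reach the multiples of $4$ we thicken all the pseudo-lines at once. This needs a partition of the pseudo-lines into faces, which we carry through the induction. All the finite data are printed below, and can be checked by hand. We know \cite{Har,Rou,BRS} only through the accounts in \cite{BBL,Bla,PU}, so special cases of our constructions may occur there.

\section{Black faces -- Proof of Theorems \ref{thm:aff} and \ref{thm:pro}}

From now on arrangements are projective and have an even number $n$ of pseudo-lines, unless stated otherwise. Their faces can then be coloured black and white like a chessboard, and we fix such a colouring. A face \emph{covers} the pseudo-lines that carry its sides. We write $XYZ$ for a triangle that covers $X$, $Y$ and $Z$.

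Following \cite{PU}, a \emph{defect} is a black face with more than three sides. An arrangement with no defect is \emph{perfect}. We call an arrangement \emph{good} if it is perfect, or its only defect is a pentagon, or its only defects are two quadrilaterals that cover a common pseudo-line. Each of the $n(n-1)$ segments borders exactly one black face. So a good arrangement has $\lfloor n(n-1)/3\rfloor$ black faces, and it is perfect exactly when $n\equiv0,4\pmod 6$.

\begin{proposition}\label{prp:main}
There is a good arrangement of $n$ pseudo-lines for every even $n\geq 4$ other than $12$.
\end{proposition}

This is proved in Section \ref{sec:ind}.

\begin{proof}[Proof of Theorems \ref{thm:aff} and \ref{thm:pro}]
Take a good arrangement of $n$ pseudo-lines, and let $b=\lfloor n(n-1)/3\rfloor$. It has $b$ black triangles if $n\equiv0,4\pmod 6$, and at least $b-2$ otherwise. This is Theorem \ref{thm:pro} for even $n$.

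Let $L$ be a pseudo-line covered by all the defects. Exactly $n-1$ black faces cover $L$. The other $b-(n-1)=\lfloor (n-1)(n-3)/3\rfloor$ black faces are triangles, and they stay bounded when $L$ is sent to infinity. This gives both theorems for the odd number $n-1$.

Finally, the boundary of a thin neighbourhood of $L$ runs through a cyclic sequence of $2(n-1)$ faces of alternating colours. Choose $n$ consecutive ones that include all the defects; this is possible as there are at most two. The first and the last of these faces border the same segment of $L$. Closing the path across this segment gives a curve that crosses each pseudo-line once, and we send it to infinity. It meets $n/2$ black faces, so $b-n/2=\lfloor n(n-5/2)/3\rfloor$ triangles stay bounded.
\end{proof}

\section{Three ways to enlarge an arrangement}

We call the curves of a construction in progress \emph{wires}. Simple closed curves of $\Pn$ that cross pairwise exactly once are pseudo-lines, so only the crossings have to be checked.

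The first construction is that of \cite{Har,Rou}, in the form given in \cite{Bla}. We need to know its triangles.

\begin{proposition}\label{prp:strip}
Let $L$ be a pseudo-line covered by no defect, in an arrangement of $p+1$ pseudo-lines. Let $I_s$, $s\in\mathbb{Z}/p$, be the other pseudo-lines in their order along $L$. One can replace $L$ by $p$ pseudo-lines $J_s$, $s\in\mathbb{Z}/p$, so that the black faces not covering $L$ are unchanged, and the other black faces are the triangles
\[\tr{s}=J_sI_sI_{s+1},\qquad \tr{a,b;e}=J_aJ_bI_e\quad(a\neq b,\ \ a+b\equiv 2e\text{ or }2e-2 \bmod p).\]
In particular the defects are unchanged.
\end{proposition}

\begin{proof}
The $I_s$ cut a thin neighbourhood of $L$ into $p$ cells. Let cell $s$ lie between $I_s$ and $I_{s+1}$. One side of it faces a black triangle, and these sides alternate along $L$. Let $p$ wires enter cell $s$ in the order
\[J_s,\ J_{s-2},\ J_{s+2},\ J_{s-4},\ J_{s+4},\ \dots,\ J_{s-(p-1)},\ J_{s+(p-1)},\]
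read from the black side. Inside the cell, let $J_{s-2d}$ cross $J_{s+2d}$ for $d=1,\dots,(p-1)/2$. The order on leaving, read from the other side, is the one prescribed for cell $s+1$. The wires $J_a$ and $J_b$ cross only in the cell $s$ with $2s\equiv a+b$, where they form black triangles with $I_s$ and with $I_{s+1}$. The old triangle facing cell $s$ becomes $\tr{s}$.
\end{proof}

To \emph{flip} a triangular face is to push one of its sides across the opposite vertex. The triangle changes colour, the three faces along its sides lose one side each, and the three faces opposite to its vertices gain one side each.

In the second construction each pseudo-line is replaced by two close wires, its \emph{twins}. Along a side of a black face, the twin nearer to this face is \emph{inner} and the other is \emph{outer}. Black faces alternate along a pseudo-line, so the twins exchange these roles at each vertex. They also exchange them where they cross.

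\begin{proposition}\label{prp:twin}
Let $\A$ be an arrangement of $n$ pseudo-lines. Let $\F$ be a set of black faces that contains all the defects and covers every pseudo-line. On each pseudo-line choose one side of a face of $\F$, and call this side \emph{twisted}. Then there is an arrangement of $2n$ pseudo-lines in which twins cross along the twisted sides, and whose black faces are the following.
\begin{enumerate}
\item For each black triangle not in $\F$, four triangles. They are bounded by one twin of each side, at most one of the three being outer.
\item For each twisted side, two triangles. Each is bounded by the two twins of this side and by the twin of an adjacent side that is inner at the common vertex.
\item For each untwisted side of a face of $\F$, a quadrilateral. It is bounded by the two twins of this side and, at each end, by the inner twin of the adjacent side.
\end{enumerate}
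\end{proposition}

\begin{proof}
Draw the twins, crossing along the twisted sides only. A neighbourhood of a pseudo-line is a M\"obius band, so each pair of twins closes up into two curves, and any two wires cross once. Colour white the old faces and the small quadrilaterals at the old vertices. The black faces are then the channels between twins, one along each segment of $\A$. They are quadrilaterals, except that a twisted channel is cut into two triangles.

Now flip each black triangle of $\A$ that is not in $\F$. It becomes black again, and its three channels become triangles; this gives (1). Each segment of $\A$ borders one black face, so the flips do not interfere, and the remaining channels give (2) and (3).
\end{proof}

If all $s$ sides of a face of $\F$ are twisted, list their $2s$ twins in the order in which they appear as inner twins around the face. We call this cyclic list the \emph{wheel} of the face. By (2), any three consecutive members of a wheel bound a black triangle.

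The third construction uses the correspondence between perfect arrangements and triangulations \cite{BRS}, and the classical subdivision of a triangle into $k^2$ triangles. The elementary move is the one used for enumeration in \cite{PU}, where a similar idea is credited to Wood.

\begin{proposition}\label{prp:bundle}
If there is a perfect arrangement of $p+1$ pseudo-lines, there are perfect arrangements of $3p+1$, $7p+1$ and $8p$ pseudo-lines.
\end{proposition}

\begin{proof}
Put a vertex in each white face and draw an edge through each crossing. This triangulates $\Pn$, with one triangle for each black face, and the pseudo-lines are the curves that join the midpoints of the edges. Fix a pseudo-line $L$. The triangles that it crosses form a M\"obius band. The boundary of the band has one edge for each pair $X,Y$ of pseudo-lines that are consecutive along $L$, and these edges lie alternately on the two sides of $L$.

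Let $k\in\{3,7,8\}$. Subdivide each triangle outside the band into $k^2$ triangles. There, each pseudo-line becomes a \emph{bundle} of $k$ parallel wires, and each crossing becomes a $k\times k$ grid of crossings. Within one subdivided triangle, number the wires of each bundle from $0$ to $k-1$, ending with the wire that cuts off a corner. Three wires, one from each bundle, bound a black triangle when their numbers add up to $k-1$ or $k-2$.

It remains to fill the band. We work outwards from $L$, and write $[ab]$ for two adjacent wires that have just crossed and enclose a black face. The \emph{move}
\[[ab][cd]\longrightarrow[ca][db]\]
makes $b$ cross $c$, then $a$ cross $c$ and $b$ cross $d$. It closes two black triangles $abc$ and $bcd$. Move number $j$ acts on the $j$-th and $(j+1)$-th brackets of a row.

Name the wires of consecutive bundles $x_1,\dots,x_k$ and $y_1,\dots,y_k$. For odd $k$ we keep $L$, and let the wires cross it in this order. Any two consecutive wires cross next to $L$ and form a black triangle with it, alternately on its two sides. On the side of the edge of $X,Y$ we then see the row
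\[[x_2x_1]\cdots[x_{k-1}x_{k-2}]\,[y_1x_k]\,[y_3y_2]\cdots[y_ky_{k-1}].\]
For $k=8$ we delete $L$, and in its place let the wires $2i-1$ and $2i$ of each bundle cross. The row is then $[x_2x_1]\cdots[x_8x_7]\,[y_1y_2]\cdots[y_7y_8]$.

For each consecutive pair $X,Y$, apply the moves of the following table to its row. The table also lists the crossings that the moves create inside $X$ and inside $Y$.
\[\begin{array}{|c|l|l|}
\hline
k=3&\text{moves}&1\ 2\\
&\text{inside }X&13\\
&\text{last row}&[y_1x_2][y_3x_3][y_2x_1]\\
\hline
k=7&\text{moves}&2\ 1\ 3\ 4\ 2\ 3\ 4\ 5\ 1\ 2\ 6\ 5\ 4\ 3\\
&\text{inside }X&36,46,35,16,26,14,37,15,17,13,24,25\\
&\text{inside }Y&47,57,27\\
&\text{last row}&[y_1x_6][y_3x_4][y_7x_5][y_2x_2][y_5x_7][y_4x_3][y_6x_1]\\
\hline
k=8&\text{moves}&3\ 2\ 1\ 2\ 4\ 3\ 5\ 4\ 6\ 5\ 4\ 3\ 2\ 1\ 2\ 7\ 6\ 5\ 4\ 3\\
&\text{inside }X&58,68,57,38,48,36,18,28,14,16,46,13,17,26,24\\
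&\text{inside }Y&23,45,25,35,15,67,47,27,37\\
&\text{last row}&[y_5x_8][y_1x_6][y_7x_4][y_3x_2][y_2x_3][y_4x_7][y_6x_1][y_8x_5]\\
\hline
\end{array}\]
The last row has the form $[yx]\cdots[yx]$. We identify its $k$ crossings with those on the subdivided edge of $X,Y$; its wires $x$ get the numbers $0,\dots,k-1$ from left to right. All black faces are now triangles.

Each bundle plays the part of $X$ once and of $Y$ once. Together with the crossings next to $L$, the two lists contain each pair of its wires exactly once. So the bundle closes up into $k$ curves that cross pairwise once. At every crossing of a wire $x$ with a wire $y$, in the band or in the adjacent subdivided triangle, $x$ passes from the left of $y$ to its right. Hence these two wires also cross exactly once. All other crossings lie in the grids or on $L$.
\end{proof}

We end with a variant of Proposition \ref{prp:twin}. Let $\A$ be perfect, and let $H$ be a white face with at least five sides, four consecutive ones lying on $C,U,V,D$. The pseudo-lines $C$ and $D$ cut $\Pn$ into two regions, and $H$ splits one of them into two parts. The part that borders the sides $U,V$ of $H$ is a \emph{corridor}. Its \emph{walls} are the arcs of $C$ and $D$ that lead from $H$ to $C\cap D$. A pseudo-line that crosses one wall meets the other, as it cannot pass through $H$. We only use corridors whose face at $C\cap D$ is a black triangle $CDB$ with $B\neq U$, and we call $U$ and $B$ the \emph{keys}.

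\begin{lemma}\label{lem:corridor}
Let $\A$ be a perfect arrangement of $n$ pseudo-lines, with either
\begin{enumerate}
\item[(a)] one corridor, or
\item[(b)] two corridors given by seven consecutive sides $D,V,U,C,U',V',D'$ of $H$, with disjoint walls on $C$ and four distinct keys.
\end{enumerate}
Let $\F$ be a set of black triangles that covers exactly the pseudo-lines other than the keys, and has no side on a wall. Choose twisted sides on these pseudo-lines. Then there is an arrangement of $2n$ pseudo-lines whose defects are the quadrilaterals of Proposition \ref{prp:twin}(3) and one more face. In case \emph{(a)} this face is a quadrilateral covering a twin of $C$. In case \emph{(b)} it is a pentagon.
\end{lemma}

\begin{proof}
Carry out the construction of Proposition \ref{prp:twin} without letting the twins of the keys cross. The triangle $CDB$ and the black triangles on the sides $C,U,V$ of $H$ each cover a key, so they have been flipped. Let $c,u,v,d$ be the twins that face $H$ at the corridor. Let $u'$ be the other twin of $U$, and let $b,b'$ be the twins of $B$. No twist lies on the walls, so $c$ and $d$ are the inner twins for $CDB$. We make two changes.

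First, the crossing of $c$ and $d$ is the common vertex of the black triangles $cdb$ and $cdb'$. Undo it. The two triangles merge into a quadrilateral with opposite sides $b,b'$. Let $b$ and $b'$ cross inside it, which cuts it into two triangles again.

Second, flip the black triangle $cuv$ that borders $H$ along $u$. The faces opposite to its vertices are the triangle $cu'v$, the triangle $uvd$, and the black triangle $T$ that borders $H$ along $c$. The first becomes a quadrilateral with opposite sides $u,u'$, and the second a quadrilateral with opposite sides $c,d$. Let $u$ cross $u'$ in the first, and $c$ cross $d$ in the second. Each is cut into two triangles.

The twins of $U$, and those of $B$, now cross once. The crossing of $c$ and $d$ has moved from one end of the corridor to the other. This exchanges two arcs that are met by the same wires, so any two wires cross exactly once. The only new defect is $T$, which has gained a side. In case (b) the changes for the two corridors are independent, and each adds a side to the same face $T$.
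\end{proof}

\section{Partitions into black faces}

A \emph{partition} of an arrangement is a set of black faces that contains all the defects and covers each pseudo-line exactly once. A \emph{near-partition} of a perfect arrangement is a set of black triangles that misses one pseudo-line and covers each of the others exactly once. Taking a partition for $\F$ in Proposition \ref{prp:twin} gives a perfect arrangement.

We first treat the arrangements of Proposition \ref{prp:strip}. A \emph{block of length $l$} is a set of triangles $\tr{s}$, $\tr{a,b;e}$ with integer indices, where $a+b\in\{2e,2e-2\}$, that covers exactly once each of
\[I_1,\dots,I_l\qquad\text{and}\qquad J_s\quad\big(s\in\{-2,1,2,\dots,l\}\setminus\{l-2\}\big),\]
apart from stated omissions. We use six blocks.
\[\begin{array}{|c|l|l|}
\hline
l&\text{triangles}&\text{omitted}\\
\hline
9&\tr{1}\tr{5}\tr{8}\ \tr{-2,6;3}\tr{2,4;4}\tr{3,9;7}&\\
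\hline
12&\tr{2}\tr{5}\tr{8}\tr{11}\ \tr{-2,4;1}\tr{1,7;4}\tr{3,9;7}\tr{6,12;10}&\\
\hline
15&\tr{1}\tr{5}\tr{7}\tr{12}\tr{14}\ \tr{-2,6;3}\tr{2,4;4}&\\
&\tr{8,10;9}\tr{3,15;10}\tr{9,11;11}&\\
\hline
5&\tr{2}\ \tr{-2,4;1}\tr{1,5;4}&I_5\\
\hline
19&\tr{5}\ \tr{-2,4;1}\tr{1,3;3}\tr{2,6;4}\tr{7,9;8}\tr{8,12;10}&I_2,I_7,I_9,I_{11},\\
&\tr{10,16;13}\tr{11,15;14}\tr{14,18;16}\tr{13,19;17}&I_{12},I_{15},I_{18},I_{19}\\
\hline
20&\tr{1}\tr{4}\tr{6}\tr{12}\tr{14}\tr{17}\tr{19}\ \tr{-2,8;3}\tr{3,13;8}&J_7,J_9,J_{15},I_{11}\\
&\tr{5,11;9}\tr{2,16;10}\tr{10,20;16}&\\
\hline
\end{array}\]
Translate blocks of total length $p$ so that they follow one another around $\mathbb{Z}/p$. The index $l-2$ missing from one block is then the index $-2$ of the next. Every multiple of $3$ from $9$ on is a sum of terms $9$, $12$, $15$. This proves the following lemma.

\begin{lemma}\label{lem:blocks}
Let $l\in\{0,5,19,20\}$, and suppose that $p-l$ is $0$ or a multiple of $3$ that is at least $9$. In Proposition \ref{prp:strip}, there is a set of black triangles that covers each pseudo-line exactly once, except that it misses those omitted by the block of length $l$ (none if $l=0$).\qed
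\end{lemma}

We turn to the arrangements of Proposition \ref{prp:bundle}.

\begin{lemma}\label{lem:small}
There is a perfect arrangement of $24$ pseudo-lines with a partition. There are perfect arrangements of $22$ and of $40$ pseudo-lines with near-partitions.
\end{lemma}

\begin{proof}
Four lines in general position form a perfect arrangement, and Proposition \ref{prp:strip} gives one with six pseudo-lines. So we may take $p=3$ or $p=5$ in Proposition \ref{prp:bundle}.

For $k=7$ and $p=3$, the second and twelfth moves create the triangles $x_1x_2x_6$ and $x_3y_4y_7$. Take these for the three consecutive pairs of bundles. The three wires with index $5$ have number $2$ in the subdivided triangle, so they bound one more black triangle. Only $L$ is missed.

For $k=8$, the moves in places $2$, $4$, $6$, $14$ and $18$ create all the triangles in the lists
\[\text{I}: x_3x_4x_8,\ x_1x_7y_1,\ x_2x_6y_5;\quad\text{II}: x_3x_4x_8,\ x_2x_6y_5,\ x_7y_4y_7;\quad\text{III}: x_1x_3x_6,\ x_2x_8y_5.\]
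For $p=3$, use I, II, III for the successive pairs of bundles. This is a partition. For $p=5$, use I, II, III, I, II and drop the very last triangle. This misses only the wire with index $7$ in the fifth bundle.
\end{proof}

Now take $k=3$, starting from a perfect arrangement of $q+1$ pseudo-lines. Number the wires modulo $3q$ in their order along $L$, so that the bundles are $\{i,i+1,i+2\}$ with $i\equiv1\pmod 3$. The black triangles of the band are $\ell_j=\{j,j+1,L\}$ and, for $i\equiv 1\pmod 3$,
\begin{gather*}
a_i=\{i,i+1,i+3\},\qquad b_i=\{i,i+2,i+3\},\\
c_i=\{i,i+2,i+5\},\qquad d_i=\{i,i+4,i+5\}.
\end{gather*}
The $d_i$ form a near-partition that misses $L$. The triangles follow one another along the wires in this order:
\begin{equation}\label{eq:order}
\begin{array}{ll}
\text{along }i:& a_{i-3},\ b_{i-3},\ \ell_{i-1},\ \ell_i,\ a_i,\ b_i,\ c_i,\ d_i;\\
\text{along }i+1:& d_{i-3},\ \ell_{i+1},\ \ell_i,\ a_i;\\
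\text{along }i+2:& c_{i-3},\ d_{i-3},\ \ell_{i+1},\ \ell_{i+2},\ b_i,\ c_i.
\end{array}
\end{equation}

Call two quadrilaterals \emph{linked} if they cover eight distinct pseudo-lines, and some black triangle shares a vertex with one of them and has its third side on a pseudo-line covered by the other.

\begin{lemma}\label{lem:linked}
Let $q\equiv 3\pmod 6$, and suppose there is a perfect arrangement of $q+1$ pseudo-lines.
\begin{enumerate}
\item There is an arrangement of $6q+2$ pseudo-lines whose only defects are two linked quadrilaterals, with the following property. Along some pseudo-line $\lambda$ that they do not cover, the eight covered pseudo-lines occupy the places $1,6,8,10,11,14,17,18$ among $18$ consecutive crossings.
\item If $q\geq 9$, there is an arrangement of $6q+2$ pseudo-lines that has a partition, and whose only defects are two linked quadrilaterals.
\end{enumerate}
\end{lemma}

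\begin{proof}
We apply Proposition \ref{prp:twin} to the arrangement just described. Let $j^+$ be the twin of $j$ that is inner for $\ell_{j-1}$ at the vertex $j\cap L$, and let $j^-$ be the other twin. For wires that are twisted in their triangle $d_i$, the orders \eqref{eq:order} give the inner twins
\begin{equation}\label{eq:inner}
a_i:\ i^+,(i+1)^-,(i+3)^+;\qquad c_i:\ i^+,(i+2)^-,(i+5)^-;\qquad \ell_j:\ j^-,(j+1)^+,
\end{equation}
and the wheel of $d_i$ is
\begin{equation}\label{eq:wheel}
i^-,\ i^+,\ (i+4)^-,\ (i+4)^+,\ (i+5)^-,\ (i+5)^+.
\end{equation}
To find the links we use the following case of Proposition \ref{prp:twin}. Suppose that an untwisted side $X$ of a face of $\F$ ends at the vertex $X\cap Y$ of a black triangle $XYZ\notin\F$. Then the quadrilateral on this side shares a vertex with a black triangle whose third side is the inner twin of $Z$.

(1) Let $\F$ consist of all the $d_i$ and $\ell_1$, and twist $1$, $2$ and $L$ in $\ell_1$. The defects lie in $d_1$ and $d_{-2}$, and they cover
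\[\{1^+,1^-,5^-,6^+\}\quad\text{and}\quad\{2^+,2^-,(-2)^+,3^-\}.\]
They are linked through $c_1$, whose inner twin of $3$ is $3^-$.

Let $\lambda$ be the twin of $L$ that is inner for $\ell_0$, and let $\lambda'$ be the other. Among $\ell_{-3},\dots,\ell_6$, the flipped triangles for which $\lambda$ is inner are $\ell_{-2},\ell_0,\ell_3,\ell_5$. Before the flips $\lambda$ meets $j^+,j^-,(j+1)^+,\dots$ in this order, and the flip of such an $\ell_j$ exchanges $j^-$ and $(j+1)^+$. So $\lambda$ meets consecutively
\begin{gather*}
\underline{(-2)^+},\ (-1)^+,\ (-2)^-,\ (-1)^-,\ 0^+,\ \underline{1^+},\ 0^-,\ \underline{1^-},\ \lambda',\\
\underline{2^+},\ \underline{2^-},\ 3^+,\ 4^+,\ \underline{3^-},\ 4^-,\ 5^+,\ \underline{6^+},\ \underline{5^-}.
\end{gather*}
The underlined wires are those covered by the defects.

(2) Let $\F$ consist of $c_1$, $\ell_5$ and the $d_i$ with $i\neq1$. Only $3$ and $6$ are covered twice, and we twist both in $c_1$. Let $\mu$ be the twin of $L$ that is inner for $\ell_{-1}$. The other twin $\mu'$ is inner for $\ell_2$, and for $\ell_5$ at the vertex $6\cap L$. The defects lie in $d_{-2}$ and $\ell_5$, and they cover
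\[\{3^+,3^-,2^+,(-2)^-\}\quad\text{and}\quad\{6^+,6^-,5^+,\mu'\}.\]
They are linked through $\ell_2$.

The formula \eqref{eq:inner} for $a_i$ remains valid for the wires $1$ and $5$, since their twists do not lie between $L$ and the triangles $a_{-2},a_1,a_4$. By \eqref{eq:inner} and \eqref{eq:wheel}, the following triples bound black triangles:
\[\begin{array}{ll}
i^+,\ (i+1)^-,\ (i+3)^-&\text{in }a_i,\text{ for }i=1,4,\dots,3q-8;\\
(i+4)^+,\ (i+5)^-,\ (i+5)^+&\text{in }d_i,\text{ for }i=4,7,\dots,3q-11;\\
(-4)^-,\ (-4)^+,\ (-3)^-&\text{in }d_{-8};\\
(-5)^+,\ (-3)^+,\ 0^-&\text{in }c_{-5};\\
(-2)^+,\ (-1)^-,\ 1^-&\text{in }a_{-2};\\
(-1)^+,\ 0^+,\ \mu&\text{in }\ell_{-1}.
\end{array}\]
With the two defects, they cover each of the $6q+2$ wires once.
\end{proof}

The last two lemmas of this section produce the good arrangements with two quadrilaterals.

\begin{lemma}\label{lem:near}
If a perfect arrangement of $m$ pseudo-lines has a near-partition, there is a good arrangement of $2m$ pseudo-lines.
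\end{lemma}

\begin{proof}
Let $L$ be the missed pseudo-line, and form $\F$ by adding a black triangle $LXY$ to the near-partition. Twist $L$ and $Y$ in $LXY$, and twist $X$ in its other triangle. Proposition \ref{prp:twin} gives two quadrilaterals. The one on $X$ covers a twin of $Y$, and the one on $Y$ covers both twins of $Y$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that an arrangement of $m$ pseudo-lines has a partition, and that its only defects are two linked quadrilaterals. Then there is a good arrangement of $4m$ pseudo-lines.
\end{lemma}

\begin{proof}
Let the linking triangle $XYZ$ share the vertex $X\cap Y$ with the quadrilateral $Q$, and let the other quadrilateral $Q'$ cover $Z$. Proposition \ref{prp:twin}, applied to the partition, gives a perfect arrangement $\A$ of $2m$ pseudo-lines. Let $x_1,x_2,y_1,y_2$ be the twins of $X$ and $Y$, consecutive in this order in the wheel of $Q$. The inner twins for $XYZ$ are $x_1$, $y_2$ and a twin $z$ of $Z$.

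The white face along the side $X$ of $Q$ has, in $\A$, consecutive sides on $z,y_1,x_1,x_2$. Consider the corridor that they define. The black faces with a side on its walls are
\[x_1y_1z,\quad x_1y_2z,\quad x_1x_2y_1,\quad x_2y_1y_2,\quad x_2y_2z,\]
and the last one lies at the crossing of the walls. So the keys are $y_1$ and $y_2$, and each of these five triangles covers a key.

Build $\F$ from triples that are consecutive in wheels. Use two triples for each triangle of the partition, and two for the six members of the wheel of $Q$ other than $y_1,y_2$. Cover the wheel of $Q'$ by three triples, so that only $z$ is covered twice. Lemma \ref{lem:corridor}(a) gives an arrangement of $4m$ pseudo-lines whose defects are two quadrilaterals. One covers both twins of $z$, and the other covers one of them.
\end{proof}

\section{The induction -- Proof of Proposition \ref{prp:main}}\label{sec:ind}

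\begin{proof}[Proof of Proposition \ref{prp:main}]
We prove the following three statements together, by induction on the even number $n$.
\begin{enumerate}
\item[(A)] If $n\geq 4$ and $n\neq12$, there is a good arrangement of $n$ pseudo-lines.
\item[(B)] If $n\equiv0\pmod 6$ and $n\geq 18$, there is a perfect arrangement of $n$ pseudo-lines with a partition.
\item[(C)] If $n\equiv 2\pmod{18}$ and $n\geq 38$, there is an arrangement of $n$ pseudo-lines with a partition, whose only defects are two linked quadrilaterals.
\end{enumerate}

\emph{Statement} (B). If $n\equiv 6\pmod{12}$, write $n=2p$, so that $p\equiv3\pmod 6$ and $p\geq 9$. Apply Proposition \ref{prp:strip} to a perfect arrangement of $p+1$ pseudo-lines, and use Lemma \ref{lem:blocks} with $l=0$. The case $n=24$ is Lemma \ref{lem:small}. If $n\equiv0\pmod{12}$ and $n\geq36$, apply Proposition \ref{prp:twin} to the partition given by (B) for $n/2$. Splitting each wheel into two triples gives a partition of the result.

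\emph{Statement} (C). Write $n-2=6q\cdot2^t$ with $q$ odd. Then $q\equiv3\pmod 6$, and (A) gives a perfect arrangement of $q+1$ pseudo-lines. If $t=0$, then $q\geq9$ and Lemma \ref{lem:linked}(2) applies.

If $t\geq1$, start from Lemma \ref{lem:linked}(1). At least $19$ pseudo-lines cross $\lambda$, so one of them crosses it outside the $18$ distinguished crossings. Applying Proposition \ref{prp:strip} to this pseudo-line keeps the defects, the linking triangle and the $18$ consecutive crossings. Do this $t-1$ times, and then apply Proposition \ref{prp:strip} to $\lambda$. We obtain $n=2p$ pseudo-lines, where $p\equiv1\pmod{18}$ and $p\geq19$. Number the $I_s$ so that the distinguished crossings are those of $I_2,\dots,I_{19}$. The defects then cover exactly the pseudo-lines omitted by the block of length $19$, and Lemma \ref{lem:blocks} completes them to a partition.

\emph{Statement} (A). The case $n=4$ is clear, and $n=22$, $n=40$ are in Lemma \ref{lem:small}. Four cases remain.

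1. Let $n\equiv2\pmod 4$ and $n\neq22$. Take a good arrangement of $n/2+1$ pseudo-lines. If it has defects, it has at least eight pseudo-lines and the defects cover at most seven. So Proposition \ref{prp:strip} applies, and gives a good arrangement.

2. Let $n\equiv0\pmod{12}$. Then (B) applies.

3. Let $n\equiv4\pmod{12}$. If $n\equiv16,28\pmod{36}$, then $n=3p+1$ with $p+1\equiv 6,10\pmod{12}$, and Proposition \ref{prp:bundle} applies. Otherwise $n\equiv4\pmod{36}$ and $n\geq76$. Apply Proposition \ref{prp:twin} to the partition given by (C) for $n/2$.

4. Let $n\equiv8\pmod{12}$, and put $m=n/2$. If $m\equiv4\pmod{36}$ and $m\geq76$, apply Lemma \ref{lem:four} to the arrangement given by (C) for $m/2$. For the other $m$ we use Lemma \ref{lem:near}, and need a perfect arrangement of $m$ pseudo-lines with a near-partition. For $m=4$ take any one triangle. For $m=22$ and $m=40$ use Lemma \ref{lem:small}. For $m=10$ and $m\equiv16,28\pmod{36}$, use Proposition \ref{prp:bundle} with $k=3$ and the triangles $d_i$. Finally, if $m\equiv10\pmod{12}$ and $m\geq34$, then $m=2p$ with $p\equiv5\pmod 6$ and $p\geq17$. Use Proposition \ref{prp:strip} and Lemma \ref{lem:blocks} with $l=5$.
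\end{proof}

\section{Arrangements with one pentagon -- Proof of Theorem \ref{thm:pent}}

\begin{proof}[Proof of Theorem \ref{thm:pent}]
The hypothesis says that $n-2=2^t(4p-2)$, where $t\geq0$, $p\equiv5\pmod 6$ and $p\geq17$. We need an arrangement of $n$ pseudo-lines whose only defect is a pentagon. Proposition \ref{prp:strip} doubles $n-2$ and keeps the defects, so we may assume that $n=4p$.

Take a perfect arrangement of $p+1$ pseudo-lines. Its $p(p+1)/6+1$ white faces have $p(p+1)$ sides in all, so one of them has at most five sides. A white triangle or quadrilateral surrounded by black triangles would force $p+1\leq4$. Hence there is a white pentagon.

Let $L$ carry a side of this pentagon, and number the other pseudo-lines along $L$ so that this side lies between $I_2$ and $I_3$. The sides of the pentagon then lie on $L,I_2,I_1,I_4,I_3$. The white face $H$ that borders $L$ between $I_0$ and $I_1$ has consecutive sides on $I_{-1},I_0,L,I_1,I_2,I_4$.

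Apply Proposition \ref{prp:strip} to $L$. In the resulting perfect arrangement of $2p$ pseudo-lines, $H$ has seven consecutive sides on
\[(D,V,U,C,U',V',D')=(I_{-1},I_0,J_{-1},J_1,I_1,I_2,I_4).\]
Starting from $H$, the walls of the two corridors meet the following pseudo-lines:
\[\begin{array}{lll}
\text{first corridor:}& \text{on }J_1:\ J_{-1},I_0,J_{-3},I_{-1};&\text{on }I_{-1}:\ I_0,J_{-1},J_{-3},J_1;\\
\text{second corridor:}& \text{on }J_1:\ I_1,I_2,J_3,I_3,J_5,I_4;&\text{on }I_4:\ I_2,I_1,I_3,J_3,J_5,J_1.
\end{array}\]
The corridors end in the black triangles $J_1I_{-1}J_{-3}$ and $J_1I_4J_5$. So the keys are $J_{-1}$, $J_{-3}$, $I_1$ and $J_5$. The only black triangles that have a side on a wall and cover no key are $\tr{1,3;2}$, $\tr{1,3;3}$ and $\tr{3}$.

By Lemma \ref{lem:corridor}(b), it is enough to cover each of the other $2p-4$ pseudo-lines exactly once by black triangles, avoiding these three. For $p\geq29$, use Lemma \ref{lem:blocks} with $l=20$ and subtract $10$ from all indices. Then $J_1$ and $J_3$ are covered by $\tr{-5,1;-1}$ and $\tr{-7,3;-2}$, so the three triangles are avoided. For $p=17$, take
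\[\tr{2}\tr{4}\tr{6}\tr{8}\tr{11}\tr{15}\ \tr{7,13;10}\tr{0,9;13}\tr{1,10;14}\tr{3,12;0}.\]
For $p=23$, take
\begin{gather*}
\tr{2}\tr{4}\tr{6}\tr{8}\tr{11}\tr{14}\tr{19}\tr{21}\\
\tr{3,15;10}\tr{9,17;13}\tr{0,7;16}\tr{16,18;17}\tr{1,12;18}\tr{10,13;0}.
\end{gather*}
In each case we obtain $4p$ pseudo-lines whose only defect is a pentagon. Such an arrangement has $(n(n-1)-5)/3$ black triangles, which is the bound \eqref{eq:pro}.
\end{proof}

\end{document}
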